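# A short proof of the Brownian twin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brownian twin theorem of [1] concerns the best linear unbiased estimator of a random vector from a growing family of linear-Gaussian observations. It says that this estimator solves the reverse-time equation of a Brownian diffusion model, in the filtration of all the observations. The known proof enlarges the filtration by the data, decomposes a Gaussian bridge there, and projects the drift back with an innovation lemma. We give a proof that needs none of these steps. The normal equation of least squares yields a form of Tweedie's formula, and the drift then follows from the tower property. The proof uses only textbook facts, assumes nothing about the data distribution, and also covers schedules that are continuous but not absolutely continuous.

## 1. The theorem

We work on a complete probability space, and all σ-fields contain the null sets. Let $X$ be a random vector in $\mathbb R^d$ with an arbitrary law $\pi$. Neither a density nor moments are assumed. The observations are
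$$O_i=a_iX+G_i,\qquad i\in I,$$
where $I$ is any set and $a_i\in\mathbb R$. The family $(G_i)$ is independent of $X$. Its $d$ coordinate families are independent centered Gaussian families with the same covariance function.

Let $(I_t)_{0<t\le T}$ be subsets of $I$ with $I_r\supseteq I_t$ for $r\le t$, and suppose that $a_i\ne0$ for some $i\in I_T$. Put
$$\mathcal F_t=\sigma(O_i:i\in I_t),\qquad \mathcal F_0=\bigvee_{t>0}\mathcal F_t,\qquad \bar{\mathcal F}_s=\mathcal F_{T-s}.$$
Thus $(\bar{\mathcal F}_s)_{0\le s\le T}$ is the filtration of everything observed in reverse time.

A finitely supported real family $c=(c_i)_{i\in I_t}$ is *unbiased on $I_t$* if $\sum c_ia_i=1$. In that case $c\cdot O:=\sum c_iO_i$ equals $X+c\cdot G$. The *schedule* is
$$v(t)=\inf\{\tfrac1d\,\mathbb E|c\cdot G|^2 : c\text{ unbiased on }I_t\}.$$

For $w>0$, let $\varphi_w$ be the density of $\mathcal N(0,w\,\mathrm{Id})$, and let $p_w(y)=\int\varphi_w(y-x)\,\pi(\mathrm dx)>0$. The functions $\varphi_w$ and $\nabla\varphi_w$ are jointly continuous, and they are bounded when $w$ is bounded away from zero. So $p_w$ may be differentiated under the integral sign, and $\nabla\log p_w(y)$ is continuous in $(w,y)$.

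**Theorem.**

**(a)** For each $t\in(0,T]$ there is an $\mathcal F_t$-measurable vector $m_t=X+e_t$, the *best linear unbiased estimator*, such that $\mathbb E|c_n\cdot O-m_t|^2\to0$ for every minimizing sequence $(c_n)$ in the definition of $v(t)$. The vectors $X$ and $e_t$ and the family $(O_i-a_im_t)_{i\in I_t}$ are independent. The conditional law of $X$ given $\mathcal F_t$ is its conditional law given $m_t$.

**(b)** The function $v$ is nondecreasing, and $\operatorname{Cov}(e_r,e_t)=v(r\wedge t)\,\mathrm{Id}$. If $W$ is a standard Brownian motion independent of $X$, then $(X,(m_t)_t)$ and $(X,(X+W_{v(t)})_t)$ have the same finite-dimensional distributions.

**(c)** Suppose that $v>0$ on $(0,T]$ and that $v$ extends continuously to $[0,T]$ with $v(0)=0$. Then $m$ has a version that is continuous on $[0,T]$ with $m_0=X$, and $M_s:=m_{T-s}$ is $\bar{\mathcal F}$-adapted. The score
$$S_t:=\nabla\log p_{v(t)}(m_t)$$
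satisfies $\mathbb E\int_0^T|S_u|\,\mathrm dv(u)<\infty$, and
$$N_s:=M_s-M_0-\int_{T-s}^TS_u\,\mathrm dv(u),\qquad 0\le s\le T,$$
is a continuous $\bar{\mathcal F}$-martingale with brackets $[N^{(j)},N^{(l)}]_s=\delta_{jl}\,(v(T)-v(T-s))$.

**(d)** If in addition $v$ is absolutely continuous and $v'>0$ almost everywhere, then $\beta_s:=\int_0^sv'(T-q)^{-1/2}\,\mathrm dN_q$ is an $\bar{\mathcal F}$-Brownian motion, and
$$\mathrm dM_s=v'(T-s)\,\nabla\log p_{v(T-s)}(M_s)\,\mathrm ds+\sqrt{v'(T-s)}\,\mathrm d\beta_s,\qquad M_0\sim p_{v(T)}.$$

Parts (b)–(d) contain the whole of the theorem "Brownian Twin" of [1, §3.2]. There, (c) is stated for absolutely continuous $v$, with $\mathrm dv(u)=v'(u)\,\mathrm du$. Part (a) gives the existence and sufficiency of the estimator [1, §3.1]. We prove it too, so that no result of [1] is assumed.

## 2. Previous work and what is new

**Previous results.** For Brownian noise the reverse-time equation is classical [2, 3]. Special cases of the theorem were known for finite-dimensional Markovian lifts, as reviewed in [1]. Fixed-time statements appear in [4, 5], and Han [6] identifies the path law of the statistic as that of the data plus a time-changed Brownian motion. The recent preprint [7] studies time reversal of Volterra models. I have had access only to an excerpt of it, which treats a change of measure by Stein's lemma.

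The general theorem is due to [1], and the proof given there is the only one I know. After a four-step sufficiency proposition, it obtains the drift in three stages:

1. It enlarges the filtration by $X$ and decomposes the associated Gaussian space, to show that $e$ is a bridge in the larger filtration.
2. It proves a lemma giving the semimartingale decomposition of such bridges, whose drift is singular at the terminal time.
3. It proves an innovation lemma, and uses it to project this decomposition back to the observed filtration.

**What is new.** The contribution of this note is the proof. All three stages are replaced by the identity
$$\mathbb E[e_r\mid\mathcal F_t]=-v(r)\,S_t,\qquad r\le t,$$
which follows in a few lines from the normal equation and Tweedie's formula. The identity gives the conditional mean of every increment of $m$. It also shows that the score is a martingale in reverse time, so inside a conditional expectation the drift integral has a constant integrand. The two conditional means are then visibly equal.

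| Task | In [1] | Here |
|---|---|---|
| Estimator and sufficiency | Reference observation, signal-free subspaces, coordinate isometries | One first-order condition |
| Drift | Enlarged filtration, auxiliary martingale, bridge lemma, innovation lemma | The identity above and the tower property |
| Terminal time | Separate $L^1$ limit | The case $r=0$ |
| Continuity and brackets | Two separate arguments | Both read off from $e_t=B_{v(t)}$ |

Section 4 shows that the same argument replaces the initial-enlargement lemma that [1] uses to reverse the fractional path itself.

**Borrowed ideas.** The normal equation is classical least squares; for processes, see Grenander [8]. The covariance in (b) is familiar in sequential analysis [9]. Tweedie's formula is from [10, 11]. For sums of independent variables, the martingale property of the score goes back to Stam and Blachman [12, 13], and Tweedie's formula between two noise levels appears in [14]. Identifying a reverse drift by Gaussian integration by parts is in the spirit of [15, 16]. Passing from orthogonality to independence, the integrability estimate, and the final use of Lévy's theorem are as in [1].

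## 3. Proof of the theorem

Besides elementary properties of conditional expectations and stochastic integrals, we use the following textbook facts; see [17] for the last two.

- A nonempty closed convex subset of a Hilbert space has a unique point of least norm, and every minimizing sequence converges to it.
- Joint Gaussianity is preserved by $L^2$ limits, and uncorrelated jointly Gaussian families are independent.
- A centered Gaussian process with covariance $(w\wedge w')\,\mathrm{Id}$ has a continuous version, which is a Brownian motion.
- The bracket of two continuous martingales is the limit in probability of the sums of products of their increments as the mesh tends to zero. A continuous local martingale starting at zero is a Brownian motion if and only if its brackets are $\delta_{jl}s$ (Lévy's theorem).

Let $H$ be the closed linear span of the vectors $G_i$ in $L^2(\Omega;\mathbb R^d)$, with inner product $\langle U,V\rangle=\frac1d\mathbb E[U\cdot V]$. The family $H$ is centered Gaussian and independent of $X$, and $\operatorname{Cov}(U,V)=\langle U,V\rangle\,\mathrm{Id}$. Indeed, these properties hold for finite combinations and pass to $L^2$ limits. Consequently,
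$$\text{if }H_1,H_2\subseteq H\text{ are orthogonal, then }X,\ H_1,\ H_2\text{ are independent.}\tag{1}$$

### 3.1 The normal equation: parts (a) and (b)

Let $A_t\subseteq H$ be the closure of the nonempty convex set $\{c\cdot G: c\text{ unbiased on }I_t\}$. Let $e_t$ be its point of least norm, so that $\|e_t\|^2=v(t)$, and put $m_t=X+e_t$. For any minimizing sequence, $c_n\cdot O-m_t=c_n\cdot G-e_t\to0$ in $L^2$. In particular, $m_t$ is $\mathcal F_t$-measurable.

Fix $i\in I_t$ and $\varepsilon\in\mathbb R$. If $c$ is unbiased, so is $(1-\varepsilon a_i)c+\varepsilon\mathbf 1_{\{i\}}$. Hence $e_t+\varepsilon(G_i-a_ie_t)\in A_t$. The norm of this vector is least at $\varepsilon=0$, so $e_t\perp G_i-a_ie_t$. That is,
$$\boxed{\ \langle e_t,G_i\rangle=v(t)\,a_i\qquad\text{for all }i\in I_t.\ }\tag{2}$$

The vectors $G_i-a_ie_t$ are exactly the residuals $O_i-a_im_t$. By (1), $X$, $e_t$ and the family of residuals are independent. Since $m_t$ and the residuals generate $\mathcal F_t$, conditioning $(X,e_t)$ on $\mathcal F_t$ is the same as conditioning it on $m_t$. This proves (a).

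Let $r\le t$. Then $A_r\supseteq A_t$, so $v(r)\le v(t)$. By (2) at time $r$, we have $\langle e_r,c\cdot G\rangle=v(r)$ for every $c$ unbiased on $I_t$. Passing to the limit gives $\langle e_r,e_t\rangle=v(r)$. Thus $(e_t)$ and $(W_{v(t)})$ are centered Gaussian processes with the same covariance, and each is independent of $X$. This proves (b).

### 3.2 Tweedie's formula for other noise variables

**Lemma.** Let $v(t)>0$, $U\in H$ and $\kappa\in\mathbb R$. If $\langle U,G_i\rangle=\kappa a_i$ for all $i\in I_t$, then
$$\mathbb E[U\mid\mathcal F_t]=-\kappa\,S_t.$$

*Proof.* Write $w=v(t)$. The pair $(X,m_t)$ has law $\varphi_w(y-x)\,\pi(\mathrm dx)\,\mathrm dy$, and $z\varphi_w(z)=-w\nabla\varphi_w(z)$. So (a) and Bayes' formula give
$$\mathbb E[e_t\mid\mathcal F_t]=\frac{\int(m_t-x)\,\varphi_w(m_t-x)\,\pi(\mathrm dx)}{p_w(m_t)}=-w\,S_t.$$
By (2), the centered vector $U-(\kappa/w)e_t$ is orthogonal to every $G_i$ with $i\in I_t$. By (1), it is independent of $\mathcal F_t$. Hence $\mathbb E[U\mid\mathcal F_t]=(\kappa/w)\,\mathbb E[e_t\mid\mathcal F_t]=-\kappa S_t$. ∎

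### 3.3 The reverse-time equation: parts (c) and (d)

Assume the hypotheses of (c), and put $e_0=0$.

**Paths.** For each $w\in[0,v(T)]$, choose $\tau(w)$ with $v(\tau(w))=w$. By (b), the process $(e_{\tau(w)})_w$ has covariance $(w\wedge w')\,\mathrm{Id}$, so it has a version $B$ that is a Brownian motion. Since $\|e_r-e_t\|^2=|v(r)-v(t)|$, we have $e_t=B_{v(t)}$ almost surely for each $t$. From now on we use the version
$$m_t=X+B_{v(t)},\qquad 0\le t\le T.\tag{3}$$
It is continuous, and $m_0=X=\lim_{t\downarrow0}m_t$ is $\mathcal F_0$-measurable. So $M$ is adapted. Also, $S$ is continuous on $(0,T]$, and $S_t$ is $\mathcal F_t$-measurable.

**Drift.** Let $0\le r\le t$ with $t>0$. By (2) and the nesting of the index sets, the Lemma applies to $U=e_r$ with $\kappa=v(r)$; the case $r=0$ is trivial. It gives
$$\mathbb E[e_r\mid\mathcal F_t]=-v(r)\,S_t.\tag{4}$$
In particular, $S_u=-\mathbb E[e_u\mid\mathcal F_u]/v(u)$. The tower property with (4), and Jensen's inequality, now give
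$$\mathbb E[S_u\mid\mathcal F_t]=S_t\quad\text{and}\quad\mathbb E|S_u|\le\sqrt{d/v(u)},\qquad 0<u\le t.\tag{5}$$
Substituting $w=v(u)$, we find
$$\mathbb E\int_0^T|S_u|\,\mathrm dv(u)\le\sqrt d\int_0^{v(T)}w^{-1/2}\,\mathrm dw<\infty.$$
Thus $N$ is continuous and adapted. It is integrable because $X$ cancels in $M_s-M_0$. By (4), (5) and Fubini's theorem,
$$\mathbb E[m_r-m_t\mid\mathcal F_t]=\bigl(v(t)-v(r)\bigr)S_t=\mathbb E\Bigl[\int_r^tS_u\,\mathrm dv(u)\Bigm|\mathcal F_t\Bigr].$$
This says that $\mathbb E[N_{T-r}-N_{T-t}\mid\bar{\mathcal F}_{T-t}]=0$. So $N$ is a martingale on the closed interval $[0,T]$.

**Brackets.** By (3), $N$ differs from $s\mapsto B_{v(T-s)}$ by a continuous process of finite variation. Such a process does not affect the limit of the sums of products of increments. Since $v$ is monotone and uniformly continuous, $v(T-\cdot)$ maps partitions of $[0,s]$ with vanishing mesh to partitions of $[v(T-s),v(T)]$ with vanishing mesh. Hence $[N^{(j)},N^{(l)}]_s$ is the quadratic covariation of $B^{(j)}$ and $B^{(l)}$ over the latter interval, namely $\delta_{jl}(v(T)-v(T-s))$. This proves (c).

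**The driving Brownian motion.** Under the hypotheses of (d), we have $\mathrm d[N^{(j)},N^{(l)}]_s=\delta_{jl}\,v'(T-s)\,\mathrm ds$. So $\beta$ is well defined and has brackets $\delta_{jl}s$. By Lévy's theorem it is an $\bar{\mathcal F}$-Brownian motion. Finally, $\mathrm dN_s=\sqrt{v'(T-s)}\,\mathrm d\beta_s$, and $M_0=X+e_T$ has density $p_{v(T)}$. This proves (d). ∎

*Remark.* Right-continuity of $\bar{\mathcal F}$ is not needed. A continuous martingale remains one in the right-continuous filtration, where the textbook results apply. The process $\beta$ is adapted to $\bar{\mathcal F}$ itself, because $\beta_s$ is an $L^2$ limit of linear combinations of increments of $N$ on $[0,s]$.

## 4. A by-product: reversing the path itself

For fractional Brownian noise, [1, §4] also finds the reverse dynamics of the whole path. It uses a further lemma on initial enlargement, followed by a second use of the innovation lemma. The Lemma of Section 3.2 replaces both, with a different choice of $U$.

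**Corollary.** Let $O_u=X+G_u$ for $0<u\le T$, and let $I_t=[t,T]$. Suppose that $Y$ is a standard Brownian motion in $\mathbb R^d$, independent of $X$, and that
$$G_T=-\int_0^Tk(q)\,\mathrm dY_q,\qquad G_{T-s}-G_T=\int_0^sL(s,q)\,\mathrm dY_q\quad(0\le s<T)$$
for deterministic, real, square-integrable $k$ and $L(s,\cdot)$. Suppose also that $Y$ and $(G_{T-s}-G_T)_s$ generate the same filtration on $[0,T)$, and that $\int_s^Tk^2>0$ for $s<T$. Then
$$v(T-s)=\int_s^Tk(q)^2\,\mathrm dq,\qquad M_s=O_T+\int_0^sk(q)\,\mathrm dY_q,$$
and $\widehat Y_s:=Y_s-\int_0^sk(q)S_{T-q}\,\mathrm dq$ is an $\bar{\mathcal F}$-Brownian motion on $[0,T)$.

*Proof.* Adjoin the vectors $Y_q$ to the noise family, under new indices belonging to no $I_t$. This puts them in $H$ and changes nothing else. Fix $t=T-s>0$.

By (2) and (1), $e_t$ is independent of the differences $G_u-G_T$ with $u\ge t$, and hence of $(Y_q)_{q\le s}$. Also, $e_t-G_T$ is a limit of linear combinations of these differences. So $e_t+\int_s^Tk\,\mathrm dY$ is a Wiener integral over $[0,s]$ that is orthogonal to all such integrals. It therefore vanishes. This gives the formulas for $v$ and $M$, and shows that (c) applies.

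The process $Y$ is $\bar{\mathcal F}$-adapted because $G_u-G_T=O_u-O_T$. For $s\le s'<T$ and $u\ge t$, the increment $U=Y_{s'}-Y_s$ satisfies $\langle U,G_u\rangle=\langle U,G_T\rangle=-\int_s^{s'}k$. The Lemma and (5) give
$$\mathbb E[Y_{s'}-Y_s\mid\mathcal F_t]=S_t\int_s^{s'}k(q)\,\mathrm dq=\mathbb E\Bigl[\int_s^{s'}k(q)S_{T-q}\,\mathrm dq\Bigm|\mathcal F_t\Bigr].$$
Fubini's theorem applies because $\mathbb E|S_{T-q}|$ is bounded on $[0,s']$. So $\widehat Y$ is a continuous martingale with the same brackets as $Y$, and Lévy's theorem finishes the proof. ∎

For fractional Brownian motion, the hypotheses of the Corollary follow from the Molchan–Golosov representation, as shown in [1, §4]. We do not simplify that kernel computation, and the proof of the Theorem does not use it.

## References

1. *Brownian twins of fractional diffusion models*, arXiv:2611.27802 (2026).
2. B. D. O. Anderson, Reverse-time diffusion equation models, *Stochastic Process. Appl.* 12 (1982).
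3. U. G. Haussmann and E. Pardoux, Time reversal of diffusions, *Ann. Probab.* 14 (1986).
4. G. Nobis et al., Generative fractional diffusion models, *NeurIPS* (2024).
5. T. Chen et al., *TADA: Improved diffusion sampling with training-free augmented dynamics* (2025).
6. Han, *Volterra generative models via Markovian lifting*, arXiv:2606.18071 (2026).
7. *Time reversal of Volterra generative diffusion models*, arXiv:2612.12799 (2026).
8. U. Grenander, Stochastic processes and statistical inference, *Ark. Mat.* 1 (1950).
9. C. Jennison and B. W. Turnbull, Group-sequential analysis incorporating covariate information, *J. Amer. Statist. Assoc.* 92 (1997).
10. H. Robbins, An empirical Bayes approach to statistics, *Proc. Third Berkeley Symp.*, vol. 1 (1956).
11. B. Efron, Tweedie's formula and selection bias, *J. Amer. Statist. Assoc.* 106 (2011).
12. A. J. Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, *Information and Control* 2 (1959).
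13. N. M. Blachman, The convolution inequality for entropy powers, *IEEE Trans. Inform. Theory* 11 (1965).
14. G. Daras, A. G. Dimakis and C. Daskalakis, *Consistent diffusion meets Tweedie: Training exact ambient diffusion models with noisy data*, arXiv:2404.10177 (2024).
15. H. Föllmer, Time reversal on Wiener space, *Lecture Notes in Math.* 1158, Springer (1986).
16. A. Millet, D. Nualart and M. Sanz, Integration by parts and time reversal for diffusion processes, *Ann. Probab.* 17 (1989).
17. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer (1999), Chapters I and IV.
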